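\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pten}{\mathbin{\widetilde{\otimes}_\pi}}
\newcommand{\polten}[1]{\widetilde{\otimes}_{\pi_s}^{#1,\,s}}
\newcommand{\Lodd}{L_2^{\mathrm{odd}}(\mu)}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\id}{Id}

\begin{document}

\title{On Strictly Convex Projective Tensor Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We renorm $c_0$ so that its projective tensor product with every finite-dimensional Euclidean space is strictly convex. Thus every tensor of norm one is an exposed point of the unit ball. More generally, one factor may be any finite-dimensional smooth and strictly convex space, and the other a suitable renorming of any separable space containing $c_0$. We then obtain a single space whose symmetric projective tensor products of all degrees $N\geq2$ have exposed points of arbitrarily large rank. Finally, we characterize non-reflexivity by the existence, after renorming, of exposed tensors of any given rank greater than one, finite or infinite.
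\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The unit ball of a projective tensor product is the closed convex hull of its elementary tensors, and many results say that its extremal points are found among them. By the work of Ruess and Stegall \cite{RS1}, if $E^*$ or $F^*$ has the Radon--Nikod\'ym property and $E^*$ or $F^*$ has the approximation property, then all extreme points of $B_{E^*\pten F^*}$ are elementary (see \cite[Section 3]{DMR} for this formulation). For arbitrary factors, strongly exposed points \cite{RS2} and denting points \cite{Werner} are elementary. Garc\'ia-Lirola, Grelier, Mart\'inez-Cervantes and Rueda Zoca \cite{GGMR} proved the same for preserved extreme points when compact operators separate tensors, and they asked about general extreme points. In the symmetric setting, Ryan and Turett \cite{RT} showed that, over a finite-dimensional real space, all extreme points have the form $\pm x^{\otimes N}$.

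The question was recently answered by Dantas, Mazzitelli and Rodr\'iguez \cite{DMR}. For a plane $X$ with hexagonal unit ball, they built a renorming $Y$ of $c_0$ around one tensor of rank two, which becomes an exposed point of $B_{X\pten Y}$. They deduced examples with more factors and, for each $N\geq2$, a space whose $N$-fold symmetric projective tensor product has an exposed point not of the form $\pm z^{\otimes N}$.

Our aim is to pass from one exposed tensor to all tensors at once. Theorem~\ref{thm:main} shows that $X\pten Y$ can be \emph{strictly convex}. Here $X$ is any finite-dimensional smooth and strictly convex space, with its given norm, and $Y$ is a renorming of any separable space containing $c_0$. We know of no earlier strictly convex projective tensor product with both factors of dimension at least two. By \cite{GGMR}, the non-elementary points of its sphere are unpreserved extreme points. In this respect the result is akin to a theorem of Morris \cite{Morris}, which gives the same class of spaces strictly convex norms without preserved extreme points.

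Theorem~\ref{thm:sym} treats higher-order and symmetric products. One space now serves for all degrees, and the exposed points which are not powers are dense in the sphere of an infinite-dimensional subspace. Theorem~\ref{thm:refl} shows that a Banach space $Y$ can be renormed so that $B_{\ell_2\pten Y}$ has a non-elementary exposed point exactly when $Y$ is not reflexive. That point can even have infinite rank.

\section{Notation}

All spaces are real. We write $B_E$ and $S_E$ for the unit ball and the unit sphere of $E$. A point $v\in S_E$ is exposed if some $\varphi\in S_{E^*}$ takes the value $1$ on $B_E$ only at $v$. The space $E$ is strictly convex if and only if each $\varphi\in S_{E^*}$ takes the value $1$ at most once on $B_E$, and this happens if and only if all points of $S_E$ are exposed. The modulus of smoothness of $X$ is
\[
\rho_X(\tau):=\sup\Big\{\tfrac12(\|x+h\|+\|x-h\|)-1:\ x\in S_X,\ \|h\|\leq\tau\Big\}.
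\]
As $\tau\to0$, we have $\rho_X(\tau)=o(\tau)$ if $X$ is smooth and finite-dimensional, and $\rho_{\ell_p}(\tau)=O(\tau^{\min\{p,2\}})$ for $1<p<\infty$. We put $\sgn 0:=0$.

The dual of the projective tensor product $X\pten Y$ is $\mathcal L(X,Y^*)$, with $\langle T,x\otimes y\rangle=(Tx)(y)$. We write $T^*:Y\to X^*$ for the map $(T^*y)(x):=(Tx)(y)$. The rank of $u\in X\pten Y$ is the rank of the operator $a\mapsto(a\otimes\id)u$ from $X^*$ to $Y$. The dual of the symmetric projective tensor product $\polten{N}Z$ is the space of continuous $N$-homogeneous polynomials on $Z$, with $\langle P,z^{\otimes N}\rangle=P(z)$. Symmetrized products are given by the polarization formula
\begin{equation}\label{eq:pol}
N!\,z_1\vee\cdots\vee z_N=2^{-N}\sum_{\theta\in\{-1,1\}^N}\theta_1\cdots\theta_N(\theta_1z_1+\cdots+\theta_Nz_N)^{\otimes N}.
\end{equation}

We will use the following standard fact twice.

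\begin{fact}\label{fact:measure}
Let $W$ be a subspace of $E^*$, let $K$ be a compact Hausdorff space, and let $\varphi\mapsto\widehat\varphi$ be a linear map from $W$ to $C(K)$ with $\max\widehat\varphi=\|\varphi\|$. For every $v\in B_E$ there is a Radon probability $\nu$ on $K$ such that $\varphi(v)=\int\widehat\varphi\,d\nu$ for all $\varphi\in W$.
\end{fact}

\begin{proof}
The functional $\widehat\varphi\mapsto\varphi(v)$ is well defined and dominated by the sublinear functional $\max$. A Hahn--Banach extension to $C(K)$ dominated by $\max$ is positive and sends $1$ to $1$.
\end{proof}

\section{The projective tensor product}\label{sec:main}

This section is devoted to our main result.

\begin{introthm}\label{thm:main}
Let $X$ be a finite-dimensional smooth and strictly convex space, and let $Y$ be a separable Banach space containing an isomorphic copy of $c_0$. Then $Y$ has an equivalent norm for which $X\pten Y$ is strictly convex. That is, every tensor of norm one is an exposed point of $B_{X\pten Y}$.

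The norm can be chosen so that, in addition, $\ell_p^d\pten Y$ is strictly convex for all $d\in\N$ and $1<p<\infty$. If $Y=c_0$, it can also be chosen arbitrarily close to the supremum norm.
\end{introthm}

Our starting point is the idea of \cite{DMR} that a face of $B_{X\pten Y^{**}}$ may meet $X\otimes Y$ in a single point. We have to arrange this for all exposed faces simultaneously. A tensor normed by an operator $T$ is described by a probability measure on the set where $T$ attains its norm. Since the tensor belongs to $X\otimes Y$, its $c_0$-coordinates tend to zero. We design the norm so that this decay imposes enough linear conditions to determine the measure.

To do so, we perturb the dual norm in each coordinate according to a finite pattern, and we let the patterns run through a dense family. Perturbing the norm of $c_0$ along a dense family is an idea of Read \cite{Read}, although his norm and his purpose are different. We first construct the norm, then study the measures, and prove the theorem at the end of the section.

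\subsection*{The norm}
Fix $0<\eps\leq1/2$ and a function $\omega:(0,1]\to(0,\infty)$ with $\omega(\tau)=o(\tau)$ as $\tau\to0$. Put $\delta_0:=\eps/3$ and $\eta_n:=2^{-n}\eps/3$ for $n\geq1$. Choose $\tau_n\in(0,1/n]$ such that
\[
\omega(\tau_n)\leq\delta_n:=\frac{\eta_n\tau_n}{n}.
\]

By Sobczyk's theorem, $Y=Y_0\oplus c_0$ isomorphically. When $Y=c_0$ we take $Y_0=\{0\}$. Let $(e_n)$ be the basis of $c_0$, and let $e_n^*\in Y^*$ be its coordinate functionals, extended by zero on $Y_0$. Choose $(g_k)\subseteq Y_0^*$ separating the points of $Y_0$, with $\sum\|g_k\|^2<\infty$, and extend these functionals by zero on $c_0$. Then
\[
\Gamma:=\{g_k:k\in\N\}\cup\{e_n^*:n\in\N\}
\]
separates the points of $Y$.

Renorm $Y_0$ by $(\|y\|^2+\sum g_k(y)^2)^{1/2}$. For $f\in Y^*$, let $q(f)$ be the corresponding dual norm of $f|_{Y_0}$. In terms of the original norm of $Y_0^*$,
\[
q(f)^2=\inf_{\alpha\in\ell_2}\Big(\Big\|f|_{Y_0}-\sum_k\alpha_kg_k\Big\|^2+\|\alpha\|_2^2\Big).
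\]
Replacing $\alpha_k$ by $\alpha_k\pm t$, we see that
\begin{equation}\label{eq:q}
q(f+tg_k)^2+q(f-tg_k)^2\leq2q(f)^2+2t^2.
\end{equation}
We denote by $\|\cdot\|_0$ both the norm of $Y_0\oplus_\infty c_0$ and its dual norm, so that $\|f\|_0=q(f)+\sum_n|f(e_n)|$. Take a dense sequence $(\xi_k)$ in the unit ball of $(Y,\|\cdot\|_0)$ and consider the inner product $(f|g):=\sum_k2^{-k}f(\xi_k)g(\xi_k)$ on $Y^*$. Its norm satisfies $|f|_2\leq\|f\|_0$.

A \emph{pattern} is a finite list $(\beta_i,y_i)_{i=1}^m$ with $\beta_i>0$, $\sum\beta_i=1$, $y_i\in Y$ and $\|y_i\|_0\leq1$. By separability, there is a sequence of patterns $(\beta_{n,i},y_{n,i})_{i=1}^{m_n}$ such that every pattern is the limit of a subsequence of constant length. For $f\in Y^*$, put
\[
q_0(f):=\big(q(f)^2+\delta_0^2|f|_2^2\big)^{1/2},\qquad
q_{n,i}(f):=\big(f(e_n+\eta_ny_{n,i})^2+\delta_n^2|f|_2^2\big)^{1/2},
\]
and define
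\begin{equation}\label{eq:norm}
\|f\|:=q_0(f)+\sum_{n=1}^\infty\sum_{i=1}^{m_n}\beta_{n,i}\,q_{n,i}(f).
\end{equation}
Each summand is a weak$^*$ lower semicontinuous norm. Since $\delta_0+\sum_{n\geq1}(\eta_n+\delta_n)\leq\eps$, we have
\begin{equation}\label{eq:equiv}
(1-\eps)\|f\|_0\leq\|f\|\leq(1+\eps)\|f\|_0.
\end{equation}
Hence \eqref{eq:norm} is the dual of an equivalent norm on $Y$. From now on, $Y$ carries this norm.

\begin{fact}\label{fact:der}
For $f\in Y^*\setminus\{0\}$ and $g\in\Gamma$, the function $t\mapsto\|f+tg\|$ has a derivative $\partial(f;g)$ at $0$. Moreover, uniformly in $f\neq0$,
\[
\partial(f;e_n^*)-\sum_i\beta_{n,i}\frac{f(e_n+\eta_ny_{n,i})}{q_{n,i}(f)}\longrightarrow0\qquad(n\to\infty).
\]
\end{fact}

\begin{proof}
The convex function $t\mapsto q(f+tg)^2$ is constant if $g=e_n^*$, and it is differentiable at $0$ by \eqref{eq:q} if $g=g_k$. As $|f|_2>0$, every summand of \eqref{eq:norm} is differentiable at $f$ in the direction $g$. The difference quotients are dominated by the terms of the series for $\|g\|$, so we may differentiate term by term. Doing so for $g=e_n^*$, we find that the difference in the statement has absolute value at most
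\[
|e_n^*|_2\sum_{k\geq0}\delta_k+\sum_{k\geq1}\sum_i\eta_k\beta_{k,i}|e_n^*(y_{k,i})|.
\]
This tends to zero by dominated convergence, because $(e_n^*)$ is bounded and weak$^*$ null.
\end{proof}

\subsection*{The faces}
Until the proof of Theorem~\ref{thm:main}, $X$ is any finite-dimensional strictly convex space such that
\begin{equation}\label{eq:omega}
\rho_X(\tau)\leq\omega(\tau)\quad\text{for all sufficiently small }\tau.
\end{equation}
We fix $T:X\to Y^*$ of norm one and set
\[
C:=\{x\in S_X:\|Tx\|=1\},\qquad V:=T^*(Y)\subseteq X^*.
\]
The set $C$ is compact and symmetric, and $|Tx|_2\leq2$ on $C$ by \eqref{eq:equiv}. For $g\in\Gamma$ and $x\in C$, put $w_g(x):=\partial(Tx;g)$, and write $w_n:=w_{e_n^*}$. These are bounded odd Borel functions on $C$. If $z\in B_{Y^{**}}$ and $z(Tx)=1$, then $\|Tx+tg\|\geq1+tz(g)$ for all $t$, and hence
\begin{equation}\label{eq:z}
z(g)=w_g(x)\qquad(g\in\Gamma).
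\end{equation}

We call a Borel probability $\mu$ on $C$ \emph{admissible} if it is invariant under $x\mapsto-x$ and
\[
\lim_{n\to\infty}\int a\,w_n\,d\mu=0\qquad\text{for every }a\in X^*.
\]

\begin{fact}\label{fact:rep}
If $u\in B_{X\pten Y}$ and $\langle T,u\rangle=1$, then there is an admissible $\mu$ such that
\begin{equation}\label{eq:rep}
\langle a\otimes g,u\rangle=\int a\,w_g\,d\mu\qquad(a\in X^*,\ g\in\Gamma).
\end{equation}
\end{fact}

\begin{proof}
Apply Fact~\ref{fact:measure} with $K=B_X\times(B_{Y^{**}},w^*)$ and $\widehat S(x,z)=z(Sx)$ for $S\in\mathcal L(X,Y^*)$. The resulting probability is concentrated on the set $\{z(Tx)=1\}$. Its first marginal therefore lives on $C$, and it satisfies \eqref{eq:rep} by \eqref{eq:z}. Since $aw_g$ is even, we may symmetrize this marginal. It is then admissible, because $\langle a\otimes e_n^*,u\rangle=e_n^*((a\otimes\id)u)\to0$.
\end{proof}

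Our task is thus to show that there is at most one admissible measure. Define elements of $V$ by
\[
t_n:=\eta_n^{-1}T^*e_n,\qquad a_{n,i}:=t_n+T^*y_{n,i},
\]
and functions on $C$ by
\[
s_{n,i}(x):=\frac{\eta_na_{n,i}(x)}{q_{n,i}(Tx)}
=\frac{\eta_na_{n,i}(x)}{\big(\eta_n^2a_{n,i}(x)^2+\delta_n^2|Tx|_2^2\big)^{1/2}}.
\]
Then $|s_{n,i}|\leq1$, and $s_{n,i}$ has the same sign as $a_{n,i}$. Smoothness of $X$ enters only through part (c) of the next fact.

\begin{fact}\label{fact:s}
The following statements hold.
\begin{itemize}
\item[(a)] $w_n-\sum_i\beta_{n,i}s_{n,i}\to0$ uniformly on $C$.
\item[(b)] $0\leq|a_{n,i}|-a_{n,i}s_{n,i}\leq2/n$ on $C$.
\item[(c)] If $i$ is fixed and $\beta_{n,i}\|a_{n,i}\|\geq c>0$ along a subsequence, then $|s_{n,i}|\to1$ uniformly on $C$ along that subsequence.
\end{itemize}
\end{fact}

\begin{proof}
Part (a) is Fact~\ref{fact:der}. For (b), use the inequality $0\leq A-A^2/\sqrt{A^2+B^2}\leq B$ with $A=|a_{n,i}(x)|$ and $B=\delta_n|Tx|_2/\eta_n\leq2/n$.

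For (c), take $x\in C$ and $h\in X$ with $\|h\|=\tau_n$ and $a_{n,i}(h)=\tau_n\|a_{n,i}\|$. All summands of \eqref{eq:norm} are convex, so the second difference of one of them is at most that of their sum. Since $\|T\|=\|Tx\|=1$, for large $n$ this gives
\[
\beta_{n,i}\big(q_{n,i}(Tx+Th)+q_{n,i}(Tx-Th)-2q_{n,i}(Tx)\big)\leq\|x+h\|+\|x-h\|-2\leq2\delta_n.
\]
On the other hand,
\[
q_{n,i}(Tx+Th)+q_{n,i}(Tx-Th)\geq2q_{n,i}(Th)\geq2\eta_n\tau_n\|a_{n,i}\|=2n\delta_n\|a_{n,i}\|.
\]
Hence $q_{n,i}(Tx)\geq(cn-1)\delta_n$. For large $n$ we conclude that
\[
1-s_{n,i}(x)^2=\frac{\delta_n^2|Tx|_2^2}{q_{n,i}(Tx)^2}\leq\frac4{(cn-1)^2}.\qedhere
\]
\end{proof}

In the next four lemmas, $\mu$ is an admissible measure, and orthogonality refers to $L_2(\mu)$. Let $\Lodd$ be the subspace of odd functions, and let $V_\mu$ be the image of $V$ in it. We call $b\in V$ \emph{regular} if $\mu(\{b=0\})=0$. For each $x\in C$, the set $\{b\in V:b(x)=0\}$ is a proper subspace of $V$. By Fubini's theorem, Lebesgue almost every $b\in V$ is therefore regular. Put
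\[
\mathcal S:=\operatorname{span}\{\sgn b:\ b\in V\text{ is regular}\}.
\]
Since $\sgn(-b)=-\sgn b$, each element of $\mathcal S$ can be written with positive coefficients.

The first lemma is a form of the classical injectivity of the hemispherical transform on odd measures (see \cite[Section 3.4]{Groemer}). We include a short proof.

\begin{lemma}\label{lem:dense}
The space $\mathcal S$ is dense in $\Lodd$.
\end{lemma}

\begin{proof}
Take a basis $b_1,\dots,b_k$ of $V$. For $x\in C$, let $\Theta(x)$ be the Euclidean normalization of $(b_1(x),\dots,b_k(x))$. The continuous odd map $\Theta$ is injective. Indeed, if $\Theta(x)=\Theta(x')$, then $Tx$ is a positive multiple of $Tx'$, so $Tx=Tx'$. Thus $\|x+x'\|\geq2$, and $x=x'$ by strict convexity.

Let $\psi\in\Lodd$ be orthogonal to $\mathcal S$. Then $\int\psi\,\sgn(\xi\cdot\Theta)\,d\mu=0$ for almost every $\xi\in\R^k$. Integrating in $\xi$ against the standard Gaussian measure centered at $\zeta$, we get
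\[
\int\psi\,G(\zeta\cdot\Theta)\,d\mu=0\quad(\zeta\in\R^k),\qquad\text{where }G(s):=\sqrt{2/\pi}\int_0^se^{-t^2/2}\,dt.
\]
The function $G$ is entire and all its odd Taylor coefficients are non-zero. Scaling $\zeta$, we obtain $\int\psi\,(\zeta\cdot\Theta)^j\,d\mu=0$ for all odd $j$. For even $j$ the same holds by parity. The functions $(\zeta\cdot\Theta)^j$ span the polynomials in $\Theta$, which are uniformly dense in the continuous functions on $C$ by the Stone--Weierstrass theorem. Hence $\psi=0$.
\end{proof}

The next lemma explains the role of the patterns.

\begin{lemma}\label{lem:select}
Let $b_1,\dots,b_m\in V$ and $\beta_1,\dots,\beta_m>0$ satisfy $\sum\beta_i=1$ and $\sum\beta_i\sgn b_i\perp V_\mu$. Then there are $\lambda>0$, $t\in V_\mu$, functions $s_i$ with $|s_i|\leq1$, and a subsequence along which $m_n=m$, $\beta_{n,i}\to\beta_i$ and, in $L_2(\mu)$,
\[
a_{n,i}\to t+\lambda b_i\ \text{ in norm},\qquad s_{n,i}\to s_i\ \text{ weakly},\qquad w_n\to\sum_i\beta_is_i\ \text{ weakly}.
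\]
Moreover, $\sum\beta_is_i\perp V_\mu$ and, almost everywhere,
\begin{equation}\label{eq:signs}
s_i\,(t+\lambda b_i)=|t+\lambda b_i|\qquad\text{and}\qquad s_i\,b_i=|b_i|.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\lambda>0$ and $y_i\in Y$ with $\|y_i\|_0\leq1$ and $T^*y_i=\lambda b_i$. Pass to a subsequence along which the patterns converge to $(\beta_i,y_i)_{i=1}^m$.

We first show that $(t_n)$ is bounded in $V_\mu$. Put $\sigma_n:=\sum_i\beta_{n,i}s_{n,i}$. By admissibility and Fact~\ref{fact:s}(a), the functionals $b\mapsto\int b\,\sigma_n\,d\mu$ tend to zero pointwise on $V_\mu$. As $V_\mu$ is finite-dimensional, they tend to zero in norm. The functionals $a_{n,i}-t_n=T^*y_{n,i}$ are uniformly bounded, so Fact~\ref{fact:s}(b) gives a constant $M$ with $t_ns_{n,i}\geq|t_n|-M$ on $C$. Therefore
\[
\|t_n\|_{L_1(\mu)}-M\leq\int t_n\sigma_n\,d\mu\leq o(1)\,\|t_n\|_{L_1(\mu)},
\]
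which proves boundedness.

Passing to a further subsequence, we may assume that $t_n\to t$ in $V_\mu$ and that $s_{n,i}\to s_i$ weakly for each $i$. This gives all the stated convergences. Admissibility yields $\sum\beta_is_i\perp V_\mu$. Integrating Fact~\ref{fact:s}(b) and taking limits, we see that the non-negative function $|t+\lambda b_i|-s_i(t+\lambda b_i)$ has integral zero. This is the first identity in \eqref{eq:signs}.

Finally, $t$ is orthogonal both to $\sum\beta_is_i$ and to $\sum\beta_i\sgn b_i$. Hence
\begin{align*}
\lambda\sum_i\beta_i\int b_is_i\,d\mu
&=\sum_i\beta_i\int(t+\lambda b_i)s_i\,d\mu
=\sum_i\beta_i\int|t+\lambda b_i|\,d\mu\\
&\geq\sum_i\beta_i\int(t+\lambda b_i)\sgn b_i\,d\mu
=\lambda\sum_i\beta_i\int|b_i|\,d\mu.
\end{align*}
Since $b_is_i\leq|b_i|$, the second identity follows.
\end{proof}

We apply this lemma twice. The first application uses only regular functionals.

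\begin{lemma}\label{lem:rigid}
If $\psi\in\Lodd$ and $\int\psi\,w_n\,d\mu\to0$, then $\psi\in V_\mu$.
\end{lemma}

\begin{proof}
Let $0\neq\sigma\in\mathcal S\cap V_\mu^\perp$. After scaling, $\sigma=\sum\beta_i\sgn b_i$ with each $b_i$ regular, $\beta_i>0$ and $\sum\beta_i=1$. In Lemma~\ref{lem:select} we then have $s_i=\sgn b_i$ almost everywhere, so a subsequence of $(w_n)$ converges weakly to $\sigma$. Thus $\psi\perp\mathcal S\cap V_\mu^\perp$.

A dense subspace intersects every closed subspace of finite codimension in a dense subset of the latter. By Lemma~\ref{lem:dense}, it follows that $\psi\perp\Lodd\cap V_\mu^\perp$, that is, $\psi\in V_\mu$.
\end{proof}

The second application uses a pattern containing two proportional functionals.

\begin{lemma}\label{lem:zeros}
Every $b\in V$ which is non-zero in $V_\mu$ is regular.
\end{lemma}

\begin{proof}
Let $D:=\{x\in C:b(x)=0\}$ and suppose that $0<\mu(D)<1$. By Lemma~\ref{lem:dense}, the orthogonal projection maps $\mathcal S$ onto the finite-dimensional space $V_\mu$. So there is $\sigma\in\mathcal S$ with $3\sgn b+\sigma\perp V_\mu$. Write $\sigma=\sum_{i=3}^m\gamma_i\sgn b_i$ with $\gamma_i>0$ and $b_i$ regular (the sum may be empty). Put
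\[
b_1:=b,\qquad b_2:=2b,\qquad\gamma_1:=1,\qquad\gamma_2:=2,
\]
and apply Lemma~\ref{lem:select} with $\beta_i:=\gamma_i/\sum_j\gamma_j$. We work along the resulting subsequence.

By \eqref{eq:signs}, $s_i=\sgn b_i$ almost everywhere on $\{b_i\neq0\}$. Hence
\[
\mathbf 1_D(s_1+2s_2)=\sum_i\gamma_is_i-\sum_i\gamma_i\sgn b_i\perp V_\mu.
\]
As $|s_1|\leq1$, this implies
\begin{equation}\label{eq:half}
\int_Da\,s_2\,d\mu\leq\frac12\int_D|a|\,d\mu\qquad(a\in V).
\end{equation}

Again by \eqref{eq:signs}, we have $s_1(t+2\lambda b)=|t+\lambda b|+\lambda|b|>0$ almost everywhere outside $D$. So the limit $t+2\lambda b$ of $(a_{n,2})$ is non-zero in $L_2(\mu)$, and $\beta_{n,2}\|a_{n,2}\|$ is eventually bounded away from zero. By Fact~\ref{fact:s}(c), $|s_{n,2}|\to1$ uniformly on $C$. In particular, $a_{n,2}$ has no zero on $C$ for large $n$, and we may define
\[
a'_n:=\frac{a_{n,2}}{\int_D|a_{n,2}|\,d\mu}\in V.
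\]
The restrictions $a'_n|_D$ lie in the unit sphere of a finite-dimensional subspace of $L_1(D,\mu)$. A subsequence therefore converges to $a|_D$ for some $a\in V$ with $\int_D|a|\,d\mu=1$. Along it,
\[
\int_Da\,s_2\,d\mu=\lim_n\int_Da'_n\,s_{n,2}\,d\mu=\lim_n\int_D|a'_n|\,|s_{n,2}|\,d\mu=1.
\]
This contradicts \eqref{eq:half}.
\end{proof}

Together, the last two lemmas determine the measure.

\begin{lemma}\label{lem:unique}
There is at most one admissible measure on $C$.
\end{lemma}

\begin{proof}
Let $\mu_1$ and $\mu_2$ be admissible. Then $\mu:=(\mu_1+\mu_2)/2$ is admissible, and $\mu_1=\phi\mu$ for an even function $0\leq\phi\leq2$. For $b\in V$, the function $\phi b$ is odd and
\[
\int\phi b\,w_n\,d\mu=\int b\,w_n\,d\mu_1\longrightarrow0.
\]
By Lemma~\ref{lem:rigid}, $\phi b\in V_\mu$. Thus multiplication by $\phi$ is a self-adjoint operator on the non-zero finite-dimensional space $V_\mu$. Let $b$ be an eigenvector, with eigenvalue $c$. Then $(\phi-c)b=0$ almost everywhere, and Lemma~\ref{lem:zeros} gives $\phi=c$ almost everywhere. Since $\mu_1$ and $\mu$ are probabilities, $c=1$ and $\mu_1=\mu=\mu_2$.
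\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $X$, carry out the construction with
\[
\omega(\tau):=\rho_X(\tau)+\frac{\tau}{\log(e/\tau)}.
\]
Then $X$ and all the spaces $\ell_p^d$ with $1<p<\infty$ satisfy \eqref{eq:omega}, so the preceding results apply to each of them. Let $\|T\|=1$, and let $u,u'$ be tensors in the unit ball with $\langle T,u\rangle=\langle T,u'\rangle=1$. By Fact~\ref{fact:rep} and Lemma~\ref{lem:unique}, both satisfy \eqref{eq:rep} with the same measure. Since $\Gamma$ separates the points of $Y$, we get $u=u'$. This proves strict convexity. The assertion about $c_0$ follows from \eqref{eq:equiv}.
\end{proof}

\begin{remark}
Neither strict convexity nor smoothness of $X$ can be omitted. The first is necessary because $X$ embeds isometrically into $X\pten Y$. For the second, let $X$ be $\R^2$ with the strictly convex norm $\frac12(\|\cdot\|_1+\|\cdot\|_2)$, and let $Y$ be any infinite-dimensional Banach space. The theorems of Dvoretzky and Bishop--Phelps give $f_1,f_2\in S_{Y^*}$ and $y_1,y_2\in S_Y$ with $f_j(y_j)=1$ and $\|f_1\pm f_2\|\leq3/2$. Then
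\[
\|sf_1+tf_2\|\leq\max\{|s|,|t|\}+\tfrac12\min\{|s|,|t|\}\leq\|(s,t)\|_X.
\]
So $T(s,t):=sf_1+tf_2$ has norm one and takes the value $1$ at both $(1,0)\otimes y_1$ and $(0,1)\otimes y_2$.

We do not know whether $X\pten Y$ can be strictly convex when both factors are infinite-dimensional.
\end{remark}

\begin{remark}
A tensor $u$ attains its projective norm if $u=\sum x_k\otimes y_k$ with $\|u\|=\sum\|x_k\|\|y_k\|$. In a strictly convex product, all terms of such a series are multiples of $u$. Hence, in Theorem~\ref{thm:main}, only the elementary tensors attain their projective norm, and they form a closed nowhere dense set when $\dim X\geq2$. Non-density of norm-attaining tensors was first obtained in \cite[Section 5]{DJRR}, using spaces without the approximation property. Here it occurs for the Euclidean plane and a renorming of $c_0$.
\end{remark}

\section{Symmetric and higher-order tensor products}

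In this section $Y$ is the renorming of $c_0$ constructed in the proof of Theorem~\ref{thm:main}. We prove the following result.

\begin{introthm}\label{thm:sym}
Let $Z:=\ell_2\oplus_2Y$ and let $N\geq2$.
\begin{itemize}
\item[(a)] Every $u\in S_{\ell_2\pten Y}$ of finite rank is an exposed point of $B_{\ell_2\pten Y}$. For $h\in S_{\ell_2}$, the tensor $h^{\otimes(N-2)}\otimes u$ is an exposed point of the unit ball of the $N$-fold product $\ell_2\pten\cdots\pten\ell_2\pten Y$.
\item[(b)] There is a linear isometric embedding $J_N:\ell_2\pten Y\to\polten{N}Z$ with the following property. If $\|u\|=1$ and $u$ has finite rank $d\geq2$, then $J_Nu$ is an exposed point of $B_{\polten{N}Z}$, and it is not a linear combination of fewer than $d$ powers $z^{\otimes N}$.
\end{itemize}
In particular, the exposed points in \textup{(b)} are dense in the unit sphere of the range of $J_N$.
\end{introthm}

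The embedding $J_N$ and the use of a measure on the bidual ball are adapted from \cite[Section 5]{DMR}, which builds on work of Ansemil and Floret \cite{AF}. Using $\ell_2$-sums allows one space to serve for all degrees and ranks. Our measures have no atoms, and Lemma~\ref{lem:quad} below replaces the finite linear system solved in \cite{DMR}. We begin with the fact needed for (a).

\begin{fact}\label{fact:hilbert}
Let $H$ be a closed subspace of $\ell_2$ and let $E$ be a Banach space. Every exposed point of $B_{H\pten E}$ is an exposed point of $B_{\ell_2\pten E}$.
\end{fact}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto $H$. Then $M:=\Pi\otimes\id$ is a contractive projection onto the isometric copy of $H\pten E$ in $\ell_2\pten E$. If $v=\sum x_k\otimes y_k$, the triangle inequality in $\ell_2^2$ gives
\[
\big(\|Mv\|^2+\|v-Mv\|^2\big)^{1/2}\leq\sum_k\big(\|\Pi x_k\|^2+\|x_k-\Pi x_k\|^2\big)^{1/2}\|y_k\|=\sum_k\|x_k\|\|y_k\|.
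\]
Thus $\|Mv\|^2+\|v-Mv\|^2\leq\|v\|^2$. Consequently, if $\varphi$ exposes $u$ in $B_{H\pten E}$, then $\varphi\circ M$ exposes $u$ in $B_{\ell_2\pten E}$.
\end{proof}

Put $m:=N-2$ and identify $Z$ with $\ell_2^m\oplus_2\ell_2\oplus_2Y$. We write its points as $(t,x,y)$ and denote by $h_1,\dots,h_m$ the basis of the first summand. For $S\in\mathcal L(\ell_2,Y^*)$, define
\begin{align*}
J_N(x\otimes y)&:=N^{-N/2}N!\;h_1\vee\cdots\vee h_m\vee(0,x,0)\vee(0,0,y),\\
P_S(t,x,y)&:=N^{N/2}\,t_1\cdots t_m\,(Sx)(y).
\end{align*}

\begin{fact}\label{fact:J}
The map $J_N$ extends to an isometric embedding of $\ell_2\pten Y$. Moreover, $\|P_S\|\leq\|S\|$ and $\langle P_S,J_Nu\rangle=\langle S,u\rangle$.
\end{fact}

\begin{proof}
For unit vectors $x$ and $y$, formula \eqref{eq:pol} writes $J_N(x\otimes y)$ as an average of signed powers of unit vectors. So $\|J_N\|\leq1$. The same formula gives $\langle P_S,J_N(x\otimes y)\rangle=(Sx)(y)$. By the inequality of arithmetic and geometric means, $|t_1\cdots t_m|\|x\|\|y\|\leq N^{-N/2}$ on $B_Z$. Hence $\|P_S\|\leq\|S\|$, and $\|J_Nu\|\geq\|u\|$ follows by duality.
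\end{proof}

Now fix a norm-one tensor $u\in X\otimes Y$ of rank $d\geq2$, where $X\subseteq\ell_2$ is finite-dimensional. Take $T:X\to Y^*$ with $\|T\|=\langle T,u\rangle=1$. We use the notation of Section~\ref{sec:main}, and $\mu$ is the unique admissible measure.

\begin{lemma}\label{lem:quad}
Let $\phi\in L_\infty(\mu)$ be even. If $\lim_n\int\phi\,w_kw_n\,d\mu=0$ for every $k$, then $\phi=0$.
\end{lemma}

\begin{proof}
By admissibility and Lemma~\ref{lem:rigid}, the image of $X^*$ in $L_2(\mu)$ is $V_\mu$. By \eqref{eq:rep}, the vector $(a\otimes\id)u$ depends only on the image of $a$. Hence $\dim V_\mu\geq d\geq2$. If some point had positive mass, a non-zero element of $V_\mu$ would vanish there, contrary to Lemma~\ref{lem:zeros}. So $\mu$ has no atoms.

By Lemma~\ref{lem:rigid}, every odd function orthogonal to all the $w_k$ belongs to $V_\mu$. Thus the closed span of $(w_k)$ has finite codimension in $\Lodd$. The same lemma and the hypothesis give $\phi w_k\in V_\mu$ for all $k$. Therefore multiplication by $\phi$ has finite rank on $\Lodd$.

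Suppose that $\phi\neq0$ and take a regular $b\in V$. The set $\{\phi\neq0,\ b>0\}$ has positive measure, so it contains infinitely many disjoint sets $D_j$ of positive measure. The functions $\phi\,(\mathbf 1_{D_j}-\mathbf 1_{-D_j})$ are linearly independent, which is a contradiction.
\end{proof}

Let $\Pi$ be the orthogonal projection of $\ell_2$ onto $X$, and put $P:=P_{T\Pi}$.

\begin{lemma}\label{lem:fiber}
There is at most one $v\in B_{\polten{N}Z}$ with $\langle P,v\rangle=1$.
\end{lemma}

\begin{proof}
Let $v$ be such a tensor, and let $W$ be the span of the products of $N$ functionals on $Z$. Each $Q\in W$ has a canonical weak$^*$ continuous extension $\widetilde Q$ to $Z^{**}$, of the same norm by Goldstine's theorem. Apply Fact~\ref{fact:measure} to $v$, with $K=\{-1,1\}\times(B_{Z^{**}},w^*)$ and $\widehat Q(s,\zeta)=s\widetilde Q(\zeta)$.

As $P\in W$, the resulting measure is concentrated where $s\widetilde P(\zeta)=1$. At such a point, equality holds in the inequality of the means, and so
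\[
\sqrt N\,\zeta=(\theta_1,\dots,\theta_m,\,x,\,\theta_0z),\qquad s=\theta_0\theta_1\cdots\theta_m.
\]
Here $\theta_j\in\{-1,1\}$, $\|x\|=\|z\|=1$ and $z(T\Pi x)=1$. In particular, $x=\Pi x\in C$, and $z(e_n^*)=w_n(x)$ by \eqref{eq:z}. Let $\nu$ be the distribution of $(\theta_0,\dots,\theta_m,x)$ on $\{-1,1\}^{m+1}\times C$.

Consider a monomial
\[
Q(t,x,y)=t_1^{k_1}\cdots t_m^{k_m}\,R(x)\,e_{n_1}^*(y)\cdots e_{n_{k_0}}^*(y),
\]
where $R$ is a product of $r$ functionals on $\ell_2$ and $k_0+\cdots+k_m+r=N$. With $A:=\{j\in\{0,\dots,m\}:k_j\text{ is even}\}$, we obtain
\[
N^{N/2}\langle Q,v\rangle=\int\Big(\prod_{j\in A}\theta_j\Big)R\,w_{n_1}\cdots w_{n_{k_0}}\,d\nu.
\]
Changing the signs of $\theta_1,\dots,\theta_m$ and $x$ simultaneously multiplies the integrand by $(-1)^{N+m}=1$. We may therefore assume that $\nu$ is invariant under this change. Its marginal $\mu'$ on $C$ is then symmetric. The marginal of $(\prod_{j\in A}\theta_j)\nu$ has the form $\phi_A\mu'$, where
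\[
|\phi_A|\leq1,\qquad\phi_\emptyset=1,\qquad\phi_A(-x)=(-1)^{|A\setminus\{0\}|}\phi_A(x).
\]
Thus
\begin{equation}\label{eq:mono}
N^{N/2}\langle Q,v\rangle=\int\phi_A\,R\,w_{n_1}\cdots w_{n_{k_0}}\,d\mu'.
\end{equation}
If $k_0\geq1$ and $n_{k_0}\to\infty$ with the other data fixed, the polynomials $Q$ are bounded and tend to zero pointwise on $Z$. So \eqref{eq:mono} tends to zero. The choice $k_0=\cdots=k_m=r=1$ shows that $\mu'$ is admissible. Hence $\mu'=\mu$.

We claim that $\phi_A=0$ for every non-empty $A\subseteq\{0,\dots,m\}$. For $j\geq1$, choose $k_j=0$ if $j\in A$ and $k_j=1$ otherwise. Let $b\in V$ be regular and take $R=(b\circ\Pi)^{|A|-1}$.

If $0\in A$, take $k_0=2$. The total degree is $N$, and Lemma~\ref{lem:quad} applies to the even function $\phi_Ab^{|A|-1}$. It gives $\phi_A=0$.

If $0\notin A$, take $k_0=3$. The total degree is again $N$, and Lemma~\ref{lem:quad} gives $\phi_Ab^{|A|-1}w_l=0$ for every $l$. For each $x\in C$, the numbers $w_l(x)$ are the coordinates of an element of $Y^{**}=\ell_\infty$ which norms $Tx$, so they do not all vanish. Hence $\phi_A=0$ in this case too.

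By the claim and \eqref{eq:mono}, the values $\langle Q,v\rangle$ depend only on $Q$ and $\mu$. These values determine $v$. Indeed, the unit vectors of $\ell_2$ and $c_0$, interlaced, form a Schauder basis of $Z$. If $\pi_n$ are its partial sum projections, then $\pi_n^{\otimes N}v\to v$, and each $\pi_n^{\otimes N}v$ is determined by the values of the monomials at $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
The first assertion of (a) follows from Theorem~\ref{thm:main} and Fact~\ref{fact:hilbert}. The second follows by applying that fact $N-2$ more times with $H=\R h$.

For (b), Fact~\ref{fact:J} gives $\|P\|=\|J_Nu\|=\langle P,J_Nu\rangle=1$. By Lemma~\ref{lem:fiber}, $P$ exposes $J_Nu$. Suppose that $J_Nu$ is a linear combination of the powers of $k$ vectors $(t^{(i)},x_i,y_i)$. Testing against all the polynomials $P_S$ shows that $u$ is a linear combination of the $k$ tensors $x_i\otimes y_i$. Hence $k\geq d$. The last assertion holds because tensors of finite rank at least two are dense in $\ell_2\pten Y$.
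\end{proof}

\section{The non-reflexive case}

If we ask for only one non-elementary exposed tensor, then neither separability nor a copy of $c_0$ is needed.

\begin{introthm}\label{thm:refl}
Let $Y$ be a Banach space and let $d\in\{2,3,\dots\}\cup\{\infty\}$. Then $Y$ is non-reflexive if and only if it has an equivalent norm for which $B_{\ell_2\pten Y}$ has an exposed point of rank $d$.
\end{introthm}

We follow the construction in \cite[Section 3]{DMR}, in which the vertices of a triangle share a tail that cancels only at the barycenter. We replace the triangle by a simplex of dimension $d$, and the tail by a basic sequence. We use a theorem of Kadec and Pe\l czy\'nski \cite[Theorem 1.5.6]{AK}: a bounded set which is bounded away from zero and is not relatively weakly compact contains a basic sequence.

\begin{proof}[Proof of Theorem~\ref{thm:refl}]
If $Y$ is reflexive, then under any equivalent norm all extreme points of $B_{\ell_2\pten Y}$ are elementary, by the result of Ruess and Stegall quoted in the introduction.

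Suppose that $Y$ is not reflexive and fix $g\in S_{Y^*}$. The set $\{y\in2B_Y:g(y)=1\}$ contains a translate of a ball of the non-reflexive space $\ker g$. Hence it contains a basic sequence $(y_n)$. Keeping every second term, we may assume that its closed span has infinite codimension. Choose a biorthogonal system $(v_i,f_i)_{0\leq i<d}$ in $Y\times Y^*$ with $f_i(y_n)=0$ for all $i,n$ and $\sum\|f_i\|^2\leq1/4$. Take orthonormal vectors $(h_i)$ in $\ell_2$ and put $Ry:=\sum_if_i(y)h_i$. Then $\|R\|\leq1/2$, $Rv_i=h_i$ and $Ry_n=0$.

Let $K\subseteq Y$ consist of the vectors
\[
k_0:=v_0,\qquad k_i:=c_i\Big(v_0+\frac{2^{-i}v_i}{\|v_i\|}\Big)\quad(1\leq i<d),\qquad k_*:=-c_*\sum_{0\leq i<d}2^{-i}k_i,
\]
where $c_i,c_*>0$ are chosen so that $\|Rk\|=1$ for all $k\in K$. The set $K$ is compact, since $k_i\to k_0$ when $d=\infty$. Comparing coordinates, we see that a probability $\lambda$ on $K$ satisfies
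\begin{equation}\label{eq:bary}
\int Rk\,d\lambda(k)=0
\end{equation}
if and only if $\lambda(\{k_i\})=c_*2^{-i}\lambda(\{k_*\})$ for all $i$. So there is exactly one such $\lambda$, and it charges every point of $K$. Put
\[
u:=\int Rk\otimes k\,d\lambda(k).
\]
The rank of $u$ is at most $d$. It equals $d$ because $(\id\otimes R)u=\int Rk\otimes Rk\,d\lambda$ is positive definite on the closed span of $R(K)$, which has dimension $d$.

Renorm $Y$ by taking as unit ball the closed absolutely convex hull of
\[
G:=B_Y\cup\{(1-1/n)k+y_n:\ k\in K,\ n\in\N\}.
\]
For the new norm, the functional $\varphi(x\otimes y):=\langle x,Ry\rangle$ has norm at most one, and $\varphi(u)=1$. By \eqref{eq:bary}, the tensor
\[
(1-1/n)u=\int Rk\otimes\big((1-1/n)k+y_n\big)\,d\lambda(k)
\]
lies in the unit ball for every $n$. Hence $\|u\|=1$.

Let $\|u'\|\leq1$ and $\varphi(u')=1$. Then $u'$ is a limit of convex combinations of tensors $x\otimes y$ with $x\in B_{\ell_2}$ and $y\in G$. Fix $j\geq2$. Along these combinations, the total weight of the terms with $\varphi(x\otimes y)\leq1-1/j$ tends to zero. Every other term has $y=(1-1/n)k+y_n$ with $n>j$ and $\|x-Rk\|^2\leq2/j$, so it is within $O(j^{-1/2})$ of $Rk\otimes(k+y_n)$. It follows that
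\[
u'=\lim_{j\to\infty}\Big(\int Rk\otimes k\,d\lambda_j(k)+r_j\Big),
\]
where $r_j$ is a convex combination of tensors $Rk\otimes y_n$ with $n>j$, and $\lambda_j$ is the corresponding convex combination of Dirac measures on $K$. Since $g(y_n)=1$, we have $(\id\otimes g)r_j=\int Rk\,d\lambda_j$.

Pass to a subsequence along which $\lambda_j$ converges weak$^*$ to a probability $\lambda'$. The integrands are continuous on the compact set $K$, so the integrals converge in norm. Hence $r_j$ converges to some $r$. For each $x\in\ell_2$, the vector $(x\otimes\id)r$ lies in the closed span of every tail of the basic sequence $(y_n)$, and is therefore zero. As $\ell_2$ has the approximation property, $r=0$. Thus $\lambda'$ satisfies \eqref{eq:bary}. We conclude that $\lambda'=\lambda$ and $u'=u$, so $\varphi$ exposes $u$.
\end{proof}

\end{document}
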